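\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\VL{V_n^{(\ell)}}
\def\bs{\bar\sigma}
\def\bg{\bar\gamma}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title[The size of $\ell$-components]{The Size of $\ell$-Components Throughout the Random Graph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\VL$ count the vertices which, at some time of the random graph process on $n$ vertices, lie in a component with exactly $\ell$ more edges than vertices. Ravelomanana showed that $\E\VL\sim(12\ell)^{1/3}n^{2/3}$ for $1\ll\ell\ll n$. We give a two-term expansion of $\E\VL$ that holds uniformly from large constant $\ell$ up to the complete graph. Over the same range we find the law of $\VL$ in total variation: it is first Gaussian and then Poisson. The joint Gaussian fluctuations for several excesses are Brownian. The proofs rest on the Bender--Canfield--McKay formula for connected graphs, which we establish with the optimal uniform relative error $O(1/\ell)$.
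\end{abstract}

\maketitle

\section{\bf Introduction}

Give the edges of the complete graph on $\{1,\dots,n\}$ independent arrival times, uniform in $[0,1]$, and let $\mathbb G(n,t)$ consist of the edges present at time $t$. This is the continuous form of the process of Erd\H{o}s and R\'enyi \cite{ER}. The \emph{excess} of a graph is its number of edges minus its number of vertices, and an \emph{$\ell$-component} is a component of excess $\ell$. Absorbing a tree leaves the excess unchanged, and we regard the enlarged component as the same one.

For $\ell\ge0$, let $X_n^{(\ell)}$ be the number of $(\ell+1)$-components created during the process. Of these, $Y_n^{(\ell)}$ come from an edge placed inside an $\ell$-component. The other $Z_n^{(\ell)}$ come from an edge joining two components whose excesses are non-negative and add up to $\ell$. Our main object is the number $\VL$ of vertices that lie in an $\ell$-component at some time.

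\subsection{\bf Related works}
Janson \cite{Ja} found the expected number and total size of the $\ell$-components for fixed $\ell$. Baert, Ravelomanana and Thimonier \cite{BRT} proved that
\begin{equation}\label{old}
\E\VL\sim(12\ell)^{1/3}n^{2/3}
\end{equation}
for $1\ll\ell\ll n^{1/4}$. Ravelomanana \cite{Ra} extended this to $1\ll\ell\ll n$, where he also obtained $\E X_n^{(\ell)}\sim\E Y_n^{(\ell)}\sim1$ and $\E Z_n^{(\ell)}=O(1/\ell)$. We know of no later improvement.

These results depend on the number $c(k,m)$ of connected labelled graphs with $k$ vertices and $m=k+\ell$ edges. Wright estimated it for $\ell=o(k^{1/3})$ \cite{Wr80} and above the connectivity threshold \cite{Wr70}. Bender, Canfield and McKay \cite{BCM} gave one formula for all $\ell\to\infty$, with relative error $O(1/\ell+\ell^{1/16}k^{-9/50})$. Pittel and Wormald \cite{PW} reproved it, with better errors in some ranges, and van der Hofstad and Spencer \cite{HS} gave a probabilistic proof. Complete expansions are due to Flajolet, Salvy and Schaeffer \cite{FSS} for fixed $\ell$, and to de Panafieu \cite{dP} for $\ell$ proportional to $k$.

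Much is known about the giant component at prescribed times. Its order and excess are jointly Gaussian \cite{PW}, and functional limit theorems appear in \cite{EFL,CLL,BBS}. For $\ell$ proportional to $n$, a time change in \cite{BBS} should also give a weak Gaussian limit for $\VL$. Those functional theorems do not give the second-order term, the total variation bounds or the uniformity obtained here.

\subsection{\bf Our results}
Throughout, $\ell_0$ is a sufficiently large absolute constant; smaller excesses belong to the setting of \cite{Ja}. The constants implied by $O$, $\lesssim$ and $\asymp$ are absolute, and $\delta$ denotes a positive absolute constant that may change from line to line. We write $g(z)=e^z-1-z$.

\medskip\noindent$\bullet$ The first result is enumerative. For $x>1$ define $y\in(0,1)$ by $y=\tanh(xy)$, and put $\Delta=1-x+xy^2$ and
\[
e^{\varphi(x)}=\frac{2e^{-x}y^{1-x}}{\sqrt{1-y^2}},\qquad
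e^{a(x)}=\frac{1-x+xy}{\sqrt\Delta}\,e^{x(1+x)(1-y)}.
\]
These are the functions of \cite{BCM}; what is new is the uniform error term.

\begin{theorem}\label{ENUM}
Let $K=\binom k2$, $m=k+\ell$ and $x=m/k$. For $\ell_0\le\ell\le K-k$,
\[
c(k,m)=\binom Km e^{k\varphi(x)+a(x)}\bigl(1+O(1/\ell)\bigr).
\]
\end{theorem}

The order $1/\ell$ cannot be lowered (Remark \ref{OPT}).

\medskip\noindent$\bullet$ For the main theorem, define $\gamma=\gamma(n,\ell)>0$, $\rho$ and $\sigma$ by
\begin{equation}\label{par}
\frac\gamma2(1+e^{-\gamma})-(1-e^{-\gamma})=\frac\ell n,\qquad
\rho=1-e^{-\gamma},\qquad
\sigma^2=\frac{2n(1+e^{-\gamma})(\sinh\gamma-\gamma)}{g(\gamma)^2},
\end{equation}
and let
\begin{equation}\label{b}
b(\gamma)=\frac{2+\gamma+\sinh\gamma+\frac{\gamma^2}2\coth\frac\gamma2}{g(\gamma)}
-\frac{(\sinh\gamma-\gamma)\bigl(e^{2\gamma}-1+2g(\gamma)\bigr)}{g(\gamma)^3}.
\end{equation}

\begin{theorem}\label{MEAN}
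For all $n$ and all $\ell_0\le\ell\le\binom n2-n$,
\[
\E\VL=n\rho+b(\gamma)+O\bigl(n\rho\,\ell^{-3/2}\bigr).
\]
\end{theorem}

We have $b(\gamma)\sim4/(3\gamma^2)$ at $0$ and $b(\gamma)=O(\gamma^2e^{-\gamma})$ at infinity. Hence $\E\VL=n\rho\,(1+O(1/\ell))$ everywhere. For $\ell\le n$ and $r=(12\ell/n)^{1/3}$, the theorem refines \eqref{old} to
\[
\E\VL=(12\ell)^{1/3}n^{2/3}\Bigl(1+\frac1{9\ell}-\frac r3+O(\ell^{-3/2}+r^2)\Bigr).
\]
In particular the relative error $1/\ell$ is attained. The estimates for the numbers of creations also extend to the whole range.

\begin{theorem}\label{COUNT}
For $\ell_0\le\ell<\binom n2-n$,
\[
\E|X_n^{(\ell)}-1|=O(\ell^{-2}),\qquad \E|Y_n^{(\ell)}-1|+\E Z_n^{(\ell)}=O(1/\ell).
\]
Thus, with probability $1-O(1/\ell)$, every excess from $\ell+1$ to $\binom n2-n$ is created exactly once.
\end{theorem}

\noindent$\bullet$ The last two results describe the fluctuations.

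\begin{theorem}\label{LAW}
Let $\ell_0\le\ell\le\binom n2-n$. Then
\[
\sum_{k\in\mathbb Z}\Bigl|\P(\VL=k)-\frac{e^{-(k-n\rho)^2/2\sigma^2}}{\sigma\sqrt{2\pi}}\Bigr|=O\bigl(\ell^{-1/2}+\sigma^{-1}\bigr).
\]
If $\gamma\ge1$, the total variation distance between the law of $n-\VL$ and the Poisson law of mean $ne^{-\gamma}$ is $O(\gamma^2e^{-\gamma}+n^{-1}\log^2n)$.
\end{theorem}

Since $\sigma^2\asymp n/(e^\gamma-1)$, the better of the two bounds tends to $0$ whenever $\ell\to\infty$.

\begin{theorem}\label{JOINT}
Let $\ell_1<\dots<\ell_d$ depend on $n$, with $d$ fixed, and let $\gamma_i,\rho_i,\sigma_i$ be their parameters. Put $\omega_i=2(\sinh\gamma_i-\gamma_i)/(1+e^{-\gamma_i})$. If $\ell_1\to\infty$, $\sigma_d\to\infty$ and $\omega_i/\omega_d\to s_i>0$, then
\[
\Bigl(\sqrt{s_i}\;\frac{V_n^{(\ell_i)}-n\rho_i}{\sigma_i}\Bigr)_{i\le d}\ \longrightarrow\ \bigl(B(s_i)\bigr)_{i\le d}
\]
in distribution, where $B$ is a standard Brownian motion.
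\end{theorem}

When $\ell_d=o(n)$, the times are simply $s_i=\lim\ell_i/\ell_d$.

\subsection{\bf Outline of the paper}
Section 2 proves Theorem \ref{ENUM} and bounds the number of graphs with a marked bridge. Section 3 proves Theorems \ref{COUNT} and \ref{MEAN}. Section 4 treats the limit laws.

\section{\bf Enumerating connected graphs and their bridges}

We first count multigraphs without tree or unicyclic components, a reduction taken from \cite{PW,dP}. We express their generating function as a Gaussian integral, a device used for fixed excess in \cite{FSS}. The work lies in estimating this integral uniformly.

As in \cite{JKLP}, a multigraph with edge multiplicities $m_{ij}$ has weight
\[
\prod_{i<j}\frac{t^{m_{ij}}}{m_{ij}!}\prod_i\frac{(t/2)^{m_{ii}}}{m_{ii}!}.
\]
The total weight on $k$ labelled vertices is $e^{tk^2/2}$. Let $G_k(t)$ be the weight of the connected multigraphs, and $G^r_k(t)$ that of the connected ones with excess at least $r$. Let $E_k(t)$ be the weight of those whose components all have positive excess. If $Te^{-T}=tz$, trees and unicyclic multigraphs have exponential generating functions $(T-T^2/2)/t$ and $-\frac12\log(1-T)$ in $z$ \cite{JKLP}. Their weights on $k$ vertices are $k^{k-2}t^{k-1}$ and $O(k^{k-1/2})t^k$.

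Put $w=e^t-1$. Erasing loops and repeated edges gives
\begin{equation}\label{inv}
G_k(t)=e^{kt/2}\sum_mc(k,m)w^m=e^{kt/2}w^{k-1}I_k(e^t).
\end{equation}
Here $I_k$ is the polynomial counting labelled trees by inversions \cite{GW}; we only use that its coefficients are non-negative. Let $S(\zeta)=\sinh(\zeta/2)/(\zeta/2)=\int_{-1/2}^{1/2}e^{\zeta s}ds$. Since also $w/t=\int_0^1e^{ts}ds$, for $t_0=\Re t>0$ we have
\begin{equation}\label{pos}
|G_k(t)|\le|t/t_0|^{k-1}G_k(t_0),\qquad |S(kt)|\le S(kt_0).
\end{equation}
For $\zeta=kt$ write
\[
\lambda=\frac{\zeta}{e^\zeta-1},\quad \nu=\min(1,|\zeta|),\quad \mu=\nu|\zeta|,\quad L=k\mu,\quad H=(1-\lambda)\bigl(\zeta S(\zeta)\bigr)^k.
\]
A subscript $0$ means evaluation at $\zeta_0=kt_0$. Fix a small absolute $\varepsilon>0$ and let
\[
\mathcal D=\{\zeta:\ \Re\zeta>0,\ |\Im\zeta|\le\varepsilon\min(1,\Re\zeta)\}.
\]
On $\mathcal D$ we have $|1-\lambda|\asymp\nu$.

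\begin{lemma}\label{LE}
If $\zeta\in\mathcal D$ and $L\ge1$, then $E_k(t)=H\,(1+O(1/L))$.
\end{lemma}

\begin{proof}
\emph{An exact formula.} Let $t>0$ and let $\xi$ be centred Gaussian with variance $t$. The identity $\E e^{j\xi}=\E e^{j(\xi+T)-\xi T/t-T^2/2t}$ holds as a power series in $T$. So, formally in $z$,
\[
\sum_ke^{tk^2/2}\frac{z^k}{k!}=\E\exp(ze^\xi)=e^{(T-T^2/2)/t}\,\E e^{Tg(\xi)/t}.
\]
Removing trees and unicyclic components leaves $\sqrt{1-T}\,\E e^{Tg(\xi)/t}$. By Lagrange inversion,
\[
E_k(t)=k!\,t^k\,[T^k]\,(1-T)^{3/2}\,\E e^{T(k+g(\xi)/t)}.
\]
Write $(1-T)^{3/2}=\sum f_iT^i$ and $\Phi(\tau)=\sum_if_i(k)_ik^{-i}\tau^i$, where $(k)_i$ is the falling factorial. Substituting $\xi=\zeta\eta$ and $\tau=\tau(\eta)=\zeta/(\zeta+g(\zeta\eta))$ yields
\begin{equation}\label{exact}
E_k(t)=\sqrt{\frac{k\zeta}{2\pi}}\int_{\mathbb R}e^{-k\zeta\eta^2/2}\bigl(\zeta+g(\zeta\eta)\bigr)^k\Phi(\tau)\,d\eta.
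\end{equation}
By analytic continuation this holds for $\Re t>0$.

\emph{The phase.} Let $\zeta\in\mathcal D$ and $Y=\zeta\eta\ne0$. If $\eta\ge4$ and $\Re Y\ge4$, then $|g(Y)|\ge|Y|\ge4|\zeta|$. Otherwise, either $\eta<0$ and $|\Im Y|\le\varepsilon|\Re Y|$, or $|\Im Y|\le4\varepsilon\min(1,\Re Y)$. In these two cases $g(Y)=g(\Re Y)(1+O(\varepsilon))$, so $g(Y)$ has small argument. In every case, with $g=g(Y)$,
\begin{equation}\label{tau}
|\tau|\le\Bigl(1+\frac{|g|}{2|\zeta|}\Bigr)^{-1},\qquad
\Re\bigl(\zeta(1-\tau)\bigr)\asymp|\zeta(1-\tau)|\asymp\min(|\zeta|,|g|),
\end{equation}
because $\zeta(1-\tau)=(\zeta^{-1}+g^{-1})^{-1}$. Logarithmic differentiation gives
\[
e^{-\zeta\eta^2/2}(\zeta+g)=\zeta S(\zeta)e^{-\phi(\eta)},\qquad
\phi(\eta)=\int_1^\eta(s-1)\,\zeta\,(1-\tau(s))\,ds.
\]
For $|\eta|\ge\frac12$ the minimum in \eqref{tau} is at least $\delta\mu$. Therefore $\Re\phi(\eta)\ge\delta\mu(\eta-1)^2$ on all of $\mathbb R$.

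\emph{The amplitude.} As $f_i=O(i^{-5/2})$ and $|\tau|\le1$,
\[
|\Phi(\tau)-(1-\tau)^{3/2}|\lesssim\sum_{i\ge2}i^{-5/2}\min(1,i^2/k)|\tau|^i
\lesssim\min\Bigl(k^{-3/4},\frac{|\tau|^2}{k\sqrt{1-|\tau|}}\Bigr).
\]
Now \eqref{tau} gives $|1-\tau|\lesssim\nu(1+\eta^2)$, and $L\ge1$ gives $k\nu^2\ge1$. So $|\Phi(\tau)|\lesssim\nu^{3/2}(1+|\eta|^3)$, and the range $|\eta-1|>\frac12$ contributes $O(|H|e^{-\delta L})$ to \eqref{exact}.

For $|\eta-1|\le\frac12$ we have $1-|\tau|\ge\delta\nu$ and $|\tau|\lesssim1/(1+|\zeta|)$. Hence $\Phi(\tau)=(1-\tau)^{3/2}+O(\nu^{3/2}/L)$. On this interval, the derivatives of any fixed order of $\phi/\mu$ and $((1-\tau)/\nu)^{3/2}$ are bounded uniformly in $\zeta$. Indeed $(1-\tau)/\zeta\to\eta^2/2$ analytically as $\zeta\to0$, while $\tau$ and its derivatives vanish exponentially as $\zeta\to\infty$. Finally $\tau(1)=\lambda$ and $\phi''(1)=\zeta(1-\lambda)$. Laplace's method with large parameter $L$ completes the proof.
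\end{proof}

Put $h_j=t_0j^{3/2}$ and $U_j=j^{j-2}t_0^{j-1}S(jt_0)^j$.

\begin{lemma}\label{LU}
For $-1\le r\le3$ we have $G_j^r(t_0)\lesssim h_j^{r+1}(1+h_j^2)U_j$. If $jt\in\mathcal D$, then
\[
|E_j(t)|+|G_j^1(t)|\lesssim|t/t_0|^{j-1}h_j^2U_j.
\]
\end{lemma}

\begin{proof}
Let $t_1=j^{-3/2}$. For $|t|\ge t_1$ the bound on $E_j(t)$ follows from Lemma \ref{LE} and \eqref{pos}. Adding trees and unicyclic multigraphs gives $G_j(t_0)\lesssim h_j^2U_j$ when $h_j\ge1$, which proves the first claim there.

Since $S(jt_1)^j=O(1)$, both $E_j(t_1)$ and $G_j(t_1)$ are $O(j^{j-2}t_1^{j-1})$. The series $G_j^r$ and $E_j$ have non-negative coefficients and are divisible by $t^{j+r}$ and $t^{j+1}$ respectively. Comparison with their values at $t_1$ proves the first claim for $t_0\le t_1$, and the second for $|t|\le t_1$.

It remains to bound $G_j^1(t)$ for $|t|\ge t_1$. Subtract the tree and unicyclic terms from $G_j(t)$, and use \eqref{pos} and the first claim with $r=-1$.
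\end{proof}

\begin{lemma}\label{LC}
Let $L_0\ge1$, and let $0\le i\le2$ and $0\le r\le3$ be integers, not both zero. Then
\[
\sum_{1\le j\le k/2}\binom kjj^i\,h_j^{r+1}(1+h_j^2)U_j\,(1+h_{k-j}^2)U_{k-j}\lesssim\mu_0^{-i}L_0^{-r}H_0.
\]
\end{lemma}

\begin{proof}
On $[0,\infty)$ the function $\log S$ is increasing and convex, and it vanishes at $0$. Also $\log S(\zeta_0)\asymp\mu_0$. So, for $j\le k/2$,
\[
\frac{S(jt_0)^jS((k-j)t_0)^{k-j}}{S(\zeta_0)^k}\le\Bigl(\frac{S(\zeta_0/2)}{S(\zeta_0)}\Bigr)^j\le e^{-\delta\mu_0j}.
\]
Stirling's formula then gives $\binom kjU_jU_{k-j}\lesssim t_0^{-1}j^{-5/2}e^{-\delta\mu_0j}U_k$. Moreover $h_k\ge1$ and $h_k^2U_k\lesssim(1+\zeta_0)H_0$. The sum is thus at most a constant times
\[
H_0(1+\zeta_0)\,t_0^r\sum_{j\ge1}j^{i-1+3r/2}(1+t_0^2j^3)e^{-\delta\mu_0j}.
\]
If $\zeta_0\le1$, use $t_0\mu_0^{-3/2}=1/L_0$. If $\zeta_0>1$, the expression is $O(H_0k^{-r}e^{-\delta\zeta_0})$, which suffices.
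\end{proof}

For real $t$, the main term in the next lemma goes back to Stepanov \cite{St}.

\begin{lemma}\label{LG}
If $\zeta\in\mathcal D$ and $L_0\ge1$, then $G_k(t)=H+O\bigl(|t/t_0|^{k-1}H_0/L_0\bigr)$.
\end{lemma}

\begin{proof}
Separating the component of vertex $1$ gives
\[
E_k-G_k^1=\sum_{1\le j<k}\binom{k-1}{j-1}G_j^1E_{k-j}.
\]
Since $jt\in\mathcal D$ for all $1\le j\le k$, Lemmas \ref{LU} and \ref{LC}, with $i=0$ and $r=1$, put this within the stated error. The tree and unicyclic terms are $O(|t/t_0|^{k-1}h_k^2U_kS(\zeta_0)^{-k})$, and
\[
h_k^2U_kS(\zeta_0)^{-k}\lesssim(1+\zeta_0)e^{-\delta L_0}H_0\lesssim H_0/L_0.
\]
Now apply Lemma \ref{LE} and \eqref{pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ENUM}]
Note that $k$ is large, since $\ell_0\le\ell\le K$. A union bound over cuts shows that the proportion of disconnected graphs among those with $k$ vertices and $m$ edges is at most
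\begin{equation}\label{cut}
\sum_{1\le j\le k/2}\binom kj\Bigl(1-\frac{j(k-j)}K\Bigr)^m\le\sum_{j\ge1}(ke^{-x})^j.
\end{equation}
For $x>20\log k$ this is $O(k^{-19})$, and so is $k\varphi(x)+a(x)$. We may therefore assume $x\le20\log k$.

For $0<t_0\le1$ and $u\ge0$, Cauchy's formula and \eqref{inv} give
\begin{equation}\label{cauchy}
c(j,j+u)=\frac1{2\pi i}\int_{t_0-i\pi}^{t_0+i\pi}I_j(e^t)\,e^t\,w^{-u-2}\,dt.
\end{equation}
Put $t=t_0(1+i\theta)$. Then $|w|^2=w_0^2+4e^{t_0}\sin^2(t_0\theta/2)\ge w_0^2(1+\delta\theta^2)$. The modulus of the integrand is therefore at most $(1+\delta\theta^2)^{-u/2-1}$ times its value at $\theta=0$. In particular
\begin{equation}\label{anti}
c(j,j+u)\,w_0^{j+u}e^{jt_0/2}\lesssim(1+u)^{-1/2}G_j(t_0).
\end{equation}

Take $j=k$, $u=\ell$ and $\zeta_0=2xy$. Then $\lambda_0=x(1-y)$, $\mu_0\asymp\ell/k$ and $L_0\asymp\ell$. Define $\Psi(\zeta)=k\log S(\zeta)-\ell\log\zeta$ and
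\[
q(\zeta)=e^{t-\zeta/2}(t/w)^{m+1}=\exp\Bigl(-\frac{(1+x)\zeta}2+\frac t2-(m+1)\log S(t)\Bigr).
\]
For $|\theta|\le\ell^{-2/5}$ we have $\zeta\in\mathcal D$ and $|q(\zeta)|\asymp q(\zeta_0)$. By Lemma \ref{LG},
\begin{equation}\label{I1}
c(k,m)=\frac{k^m}{2\pi i}\int_{|\theta|\le\ell^{-2/5}}(1-\lambda)\,q\,e^{\Psi}\,\frac{d\zeta}\zeta
+O\bigl(\ell^{-3/2}k^mq(\zeta_0)H_0\zeta_0^{-m}\bigr).
\end{equation}
Indeed, in units of $k^mq(\zeta_0)H_0\zeta_0^{-m}$, the error of that lemma contributes at most a constant times $\ell^{-1}\int(1+\theta^2)^{-\ell/2-1}d\theta$. The omitted range contributes $O(e^{-\delta\ell^{1/5}})$.

We compare \eqref{I1} with Cauchy's formula for $[w^m](1+w)^K$:
\begin{equation}\label{I2}
\binom Km=\frac{k^m}{2\pi i}\int q\,e^{\Psi_1}\,\frac{d\zeta}\zeta,\qquad \Psi_1(\zeta)=\frac{k\zeta}2-m\log\zeta.
\end{equation}
This is taken along $\zeta=\zeta_1(1+i\theta)$ with $\zeta_1=2x$. As before, the range $|\theta|>m^{-2/5}$ is negligible. We have
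\[
\Psi'(\zeta_0)=\Psi_1'(\zeta_1)=0,\qquad \zeta_0^2\Psi''(\zeta_0)=m\Delta\asymp\ell,\qquad \zeta_1^2\Psi_1''(\zeta_1)=m,
\]
and $\Psi/\ell$ and $\Psi_1/m$ have bounded derivatives in $\theta$. If $x\le2$, the amplitudes have bounded logarithmic derivatives. Laplace's method then gives both integrals with relative error $O(1/\ell)$.

If $x>2$, the $\theta$-derivatives of $\log q$ are $O(x^2)$, and we keep one more term. Each integral equals its leading term times $1+\Pi/\ell+O(x^{O(1)}/\ell^2)$. Here $\Pi$ is a universal polynomial in $1/P''$, $P'''$, $P''''$, $Q'/Q$ and $Q''/Q$ at $\theta=0$, where the integrand is written $Q(\theta)e^{\ell P(\theta)}$. Now $\Psi-\Psi_1=k\log(1-e^{-\zeta})$ and $\zeta_1-\zeta_0=2\lambda_0=O(xe^{-2x})$. So the two values of $\Pi$ differ by $O(x^{O(1)}e^{-2x})=O(1)$. Since $x\lesssim\log\ell$, the quotient of the two correction factors is $1+O(1/\ell)$.

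In both cases,
\[
\frac{c(k,m)}{\binom Km}=\frac{1-\lambda_0}{\sqrt\Delta}\,\frac{q(\zeta_0)}{q(\zeta_1)}\,e^{\Psi(\zeta_0)-\Psi_1(\zeta_1)}\bigl(1+O(1/\ell)\bigr).
\]
The exponent equals $k\varphi(x)$. Also $\log(q(\zeta_0)/q(\zeta_1))=(1+x)\lambda_0+O(x^2\lambda_0/k)$, and the last term is $O(1/\ell)$ because $x^3\lambda_0$ is bounded.
\end{proof}

\begin{rem}\label{OPT}\rm
For fixed $\ell$, Wright \cite{Wr80} proved
\[
c(k,k+\ell)\sim\frac{2^{(1-5\ell)/2}3^\ell\sqrt\pi\,(\ell-1)!}{\Gamma(3\ell/2)}\,d_\ell\,k^{k+(3\ell-1)/2},\qquad
d_{\ell+1}=d_\ell+\sum_{j=1}^{\ell-1}\frac{d_jd_{\ell-j}}{(\ell+1)\binom\ell j},
\]
with $d_1=5/36$. It is known that $d_\ell\to1/(2\pi)$ \cite{BCM}, so the recurrence gives $2\pi d_\ell=1-5/(18\ell)+O(\ell^{-2})$. By Stirling's formula, the factor $1+O(1/\ell)$ in Theorem \ref{ENUM} tends to $1-1/(4\ell)+O(\ell^{-2})$ as $k\to\infty$.
\end{rem}

We next count two-component graphs together with an edge that joins the components.

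\begin{lemma}\label{LB}
Let $\ell_0\le\ell\le K-k$, $i\in\{0,1\}$ and $r\in\{0,1,2\}$. Then
\[
\sum_{j\le k/2}\sum_{u\ge r}\binom kjj^{i+1}(k-j)\,c(j,j+u)\,c(k-j,k-j+\ell-u)\lesssim\frac{k^i}{\ell^{1+i+r}}(K-m)\,c(k,m).
\]
\end{lemma}

\begin{proof}
If $m=K$ the sum vanishes. If $m<K$ and $x>20\log k$, it is $O(k^{i-17}c(k,m))$ by \eqref{cut}, which suffices because $\ell\le k^2$.

Otherwise $K-m\asymp k^2$. With $\zeta_0=2xy$, \eqref{I1} gives $c(k,m)w_0^me^{kt_0/2}\asymp H_0/\sqrt\ell$. Multiply the sum by $w_0^me^{kt_0/2}$. Adding loops and parallel edges only raises the excess, so
\[
\sum_{u\ge r}c(j,j+u)w_0^{j+u}e^{jt_0/2}\le G^r_j(t_0).
\]
For $u\le\ell/2$ apply \eqref{anti} to the second component. For $u>\ell/2$ use $u\ge r+1$. We obtain at most a constant times
\[
k\sum_{j\le k/2}\binom kjj^{i+1}\bigl(\ell^{-1/2}G_j^r(t_0)+G_j^{r+1}(t_0)\bigr)G_{k-j}(t_0).
\]
By Lemmas \ref{LU} and \ref{LC}, this is $O(k(k/\ell)^{i+1}\ell^{-r}H_0/\sqrt\ell)$.
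\end{proof}

\section{\bf Expected transitions and expected size}

Suppose first that $\ell>20n\log n$. By \eqref{cut}, with probability $1-O(n^{-19})$ the first $\ell$ edges already form a connected graph. On this event $\VL=n$, and $X_n^{(\ell)}=Y_n^{(\ell)}=1$ if $\ell<\binom n2-n$. All our variables are at most $n$, and $\gamma\ge2\ell/n>40\log n$. Theorems \ref{MEAN}--\ref{LAW} follow in this range.

From now on $\ell_0\le\ell\le20n\log n$. Put $k_0=n\rho$, $\bs=1+\sigma$ and $\bg=1+\gamma$. Considering $\gamma\le1$ and $\gamma\ge1$ separately in \eqref{par}, we get
\begin{equation}\label{scales}
\rho\asymp\min\bigl(1,(\ell/n)^{1/3}\bigr),\quad \rho\sigma^2\asymp n-k_0,\quad \bg\lesssim\log\ell,\quad \ell\lesssim\bg k_0,\quad \bg^2\bs\lesssim\frac{k_0}{\sqrt\ell}.
\end{equation}
Also $n-k_0\ge\delta\sigma^{3/2}$ when $\sigma\ge1$.

A component of non-negative excess \emph{dies} in one of two ways. An edge may arrive inside it (an \emph{internal death}), or join it to another component of non-negative excess (a \emph{merger}). Let $N_\ell=X_n^{(\ell-1)}$ be the number of $\ell$-components ever created. They are disjoint, and $\VL$ is the sum of their orders at death.

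Let $\alpha(\ell;k)$ be the expected number of internal deaths of $\ell$-components of order $k$. With $Q=K+k(n-k)$, we have as in \cite{Ja,Ra}
\begin{equation}\label{alpha}
\alpha(\ell;k)=\binom nk(K-m)c(k,m)\int_0^1t^m(1-t)^{Q-m-1}dt
=\binom nk\frac{(K)_{m+1}}{(Q)_{m+1}}\,\frac{c(k,m)}{\binom Km}
\end{equation}
for $m<K$, and $\alpha(\ell;k)=0$ otherwise.

Describe a merger by the sum $k$ of the two orders, the sum $s$ of the two excesses, and the order $j$ and excess $u$ of the part with fewer vertices (ties are broken arbitrarily). As observed in \cite{Ra}, mergers lead to the same integral as \eqref{alpha}. For $s\ge\ell_0$, Lemma \ref{LB} therefore gives
\begin{equation}\label{merge}
\E\sum_{\substack{\text{mergers with given }k,s\\ \text{and with }u\ge r}}j^i\ \lesssim\ k^is^{-1-i-r}\alpha(s;k)\qquad(i\in\{0,1\},\ r\in\{0,1,2\}).
\end{equation}

\subsection{\bf Technical lemmas}
Regard $m=k+\ell$, $x=m/k$, $y$, $\Delta$, $\lambda=x(1-y)$ and $v=k/(2n-k)$ as functions of a real variable $k\in(0,n]$. Primes now denote derivatives in $k$. We have
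\begin{equation}\label{ode}
kv'=v(1+v),\qquad kx'=1-x,\qquad ky'=(1-x)y(1-y^2)/\Delta.
\end{equation}
At $k=k_0$, \eqref{par} gives $v=y=\tanh(\gamma/2)$ and $2xy=\gamma$. Define
\[
R(k)=n\log n-k\log k-(n-k)\log(n-k)+m\log v+k\varphi(x).
\]
Using $d\varphi/dx=-\log y$, we find
\begin{align}
R'&=\log(1-v)+xv-\tfrac12\log(1-y^2)=\log\frac{1-v}{1-y}+x(v-y),\label{R1}\\
-kR''&=\frac{v^2(1+v)}{1-v}+(x-1)\Bigl(\frac{y^2}\Delta-v^2\Bigr).\label{R2}
\end{align}
Substitution at $k_0$ yields
\begin{equation}\label{R0}
R(k_0)=R'(k_0)=0,\qquad -R''(k_0)=\frac{y^2(1+y)(1-\lambda)^2}{k_0(1-y)\Delta}=\frac1{\sigma^2}.
\end{equation}

\begin{lemma}\label{LT}
For $1\le k\le n$ we have $\alpha(\ell;k)\lesssim\bs^{-1}e^{-\delta|k-k_0|/\bs}$.
\end{lemma}

\begin{proof}
The function $a$ is bounded and $(K)_{m+1}/(Q)_{m+1}\le v^{m+1}$. Theorem \ref{ENUM}, Stirling's formula and $v\le k/n$ give
\begin{equation}\label{pre}
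\alpha(\ell;k)\lesssim\Bigl(\frac{k}{n(n-k+1)}\Bigr)^{1/2}e^{R(k)}.
\end{equation}
Since $0<\Delta\le y^2$, \eqref{R2} implies $-R''\ge k/(4n(n-k))$. Let $d=|k-k_0|$. In Taylor's integral formula, keep only the half of the interval nearest $k_0$. This gives
\[
-R(k)\gtrsim\frac{\rho d^2}{n-k_0+d}\gtrsim\frac{d^2}{\sigma^2+d},
\]
so $e^{R(k)}\lesssim e^{-\delta d/\bs}$.

It remains to see that the prefactor in \eqref{pre} is $O(\bs^{-1}(1+d/\bs)^2)$. If $n-k\ge(n-k_0)/2$, this follows from \eqref{scales}. Otherwise, the prefactor is at most $1$, and either $\sigma\le1$ or $d\ge(n-k_0)/2\ge\delta\sigma^{3/2}$.
\end{proof}

Call a merger \emph{bad} (for $\ell$) if $s\ge\ell$ and $u\ge2$, or if $s\in\{\ell,\ell+1\}$ and $u=1$.

\begin{lemma}\label{LM}
The expected number of bad mergers is $O(\ell^{-2})$, and the expected sum of their orders $k$ is $O(k_0\ell^{-2})$. There are at least $|N_\ell-1|$ of them. If an $\ell$-component dies in a merger that is not bad, then it is the larger part and $u=0$.
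\end{lemma}

\begin{proof}
Let $s\ge\ell$. By Lemma \ref{LT} and \eqref{scales}, or by the first paragraph of this section if $s>20n\log n$,
\[
\sum_k\alpha(s;k)\lesssim1,\qquad \sum_kk\,\alpha(s;k)\lesssim(s/\ell)^{1/3}k_0.
\]
Summing \eqref{merge} with $i=0$ proves the two estimates.

If $N_\ell=0$, some merger of two parts of excess below $\ell$ produces an excess above $\ell$. Then $s\ge\ell$ and $u\ge1$, and $u=1$ forces $s=\ell$. This merger is bad. Next, the number of components of excess at least $\ell$ rises at each creation of an $\ell$-component, and ends at $1$. It falls only when two such components merge, so at least $N_\ell-1$ mergers are bad. The last assertion follows from the definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{COUNT}]
Lemma \ref{LM} for $\ell+1$ bounds $\E|X_n^{(\ell)}-1|$; if $\ell+1>20n\log n$, use \eqref{cut} instead. By \eqref{merge} with $i=r=0$ and Lemma \ref{LT}, $\E Z_n^{(\ell)}=O(1/\ell)$. Finally $Y_n^{(\ell)}=X_n^{(\ell)}-Z_n^{(\ell)}$, and the last statement is a union bound.
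\end{proof}

Let $J=\{k\le n:|k-k_0|\le k_0\ell^{-1/3}\}$, and put
\begin{align*}
M(k)&=(n-k)e^{-R'(k)}=\tfrac12(2n-k)(1-y)e^{x(y-v)},\\
A(k)&=k^{-1/2}\,v\,e^{a(x)-x(1+x)(1-v)}.
\end{align*}
Both are smooth and positive up to $k=n$, and $M_0:=M(k_0)=n-k_0$. From \eqref{ode} and \eqref{R1} we get, on $J$ and for $1\le i\le4$,
\begin{equation}\label{der}
|(\log M)^{(i)}|\lesssim\frac{\bg}{k_0^i},\qquad |(\log A)^{(i)}|\lesssim\frac{\bg^2}{k_0^i},\qquad
|R^{(i)}|\lesssim\rho^2k_0^{1-i}\ \text{ if }\gamma\le1.
\end{equation}
For $\gamma\le1$ we used that $a$ is analytic in $y$ at $0$, that $v,y\asymp\rho$, and that $x-1\asymp\rho^2$. Let $p$ be the probability law on the integers of $J$ given by
\begin{equation}\label{p}
p(k)\ \propto\ \frac{A(k)}{(n-k)!}\exp\Bigl(-\int_{k_0}^k\log M\Bigr).
\end{equation}
We leave $(n-k)!$ unexpanded so that this one law covers both the Gaussian and the Poisson range.

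\begin{lemma}\label{LP}
On $J$ we have $\alpha(\ell;k)=p(k)(1+O(1/\ell))$. Moreover,
\[
\sum_{k\notin J}\bigl(1+|k-k_0|/\bs\bigr)\alpha(\ell;k)=O\bigl(e^{-\delta\ell^{1/6}}\bigr).
\]
\end{lemma}

\begin{proof}
The second claim follows from Lemma \ref{LT} and \eqref{scales}. On $J$ we have $K/Q=v(1-1/k)/(1-v/k)$ and
\[
\log\frac{K-i}{Q-i}=\log\frac KQ-\sum_{h\ge1}\frac{i^h}{hK^h}\bigl(1-(K/Q)^h\bigr).
\]
Summing over $0\le i\le m$ gives
\[
\frac{(K)_{m+1}}{(Q)_{m+1}}=v^{m+1}\exp\Bigl(-x(1+x)(1-v)+O\bigl(x^3(1-v)/k\bigr)\Bigr).
\]
The error is $O(1/\ell)$, because $x\asymp\bg$ and $1-v\lesssim e^{-\gamma}+\ell^{-1/3}$. Insert this and Theorem \ref{ENUM} in \eqref{alpha}, and apply Stirling's formula to $k!$. The logarithm of its correction factor varies by $O(\ell^{-1/3}/k_0)=O(1/\ell)$ on $J$. The derivative of $k-k\log k+m\log v+k\varphi(x)$ is $-\log M$. This proves the first claim up to a factor independent of $k$. That factor is $1+O(1/\ell)$, since $\sum_k\alpha(\ell;k)=\E Y_n^{(\ell)}=1+O(1/\ell)$.
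\end{proof}

Write $\E_p$ for expectation under $p$, and $\kappa=k-k_0$. Lemmas \ref{LT} and \ref{LP} give $\E_p|\kappa|^i\lesssim\bs^i$ for $i\le3$.

\begin{lemma}\label{LN}
Let $\Lambda=\min(\sqrt\ell,\bs)$. Then $\E_p\kappa^2=\sigma^2+O(\bs^2/\Lambda)$. If $\sigma\ge1$, then also
\[
\sum_{k\in\mathbb Z}\Bigl|p(k)-\frac{e^{-\kappa^2/2\sigma^2}}{\sigma\sqrt{2\pi}}\Bigr|=O(1/\Lambda).
\]
\end{lemma}

\begin{proof}
We may assume $\Lambda$ is large. For $|\kappa|\le\sigma\Lambda^{1/4}$ we have $k\in J$ and $n-k\asymp n-k_0\gtrsim\Lambda$. By Stirling's formula, $p(k)$ is then proportional to $A(k)(n-k)^{-1/2}e^{R(k)}(1+O(1/\Lambda))$. On this range,
\[
|R'''|\lesssim\frac1{\sigma^3\Lambda},\qquad |(\log A)'|+\frac1{n-k}\lesssim\frac1{\sigma\Lambda}.
\]
These follow from \eqref{scales} and \eqref{der}; for $\gamma\ge1$ use $R'=\log(n-k)-\log M$. By \eqref{R0}, $p(k)$ is proportional to
\[
e^{-\kappa^2/2\sigma^2}\Bigl(1+O\bigl((1+|\kappa/\sigma|^3)/\Lambda\bigr)\Bigr).
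\]
By Lemma \ref{LT}, the other values of $k$ have total weight $O(e^{-\delta\Lambda^{1/4}})$, even after multiplication by $(\kappa/\sigma)^2$. Summation gives both claims.
\end{proof}

\subsection{\bf Proof of Theorem \ref{MEAN}}
\emph{Reduction to $p$.} We have
\[
\VL-k_0=k_0(N_\ell-1)+\sum_{\ell\text{-components}}(\text{order at death}-k_0).
\]
By Lemma \ref{LM}, the first term and the deaths in bad mergers contribute $O(k_0\ell^{-2})$ to the expectation. In the other mergers $s=\ell$ and the order at death is $k-j$. By \eqref{merge}, their contribution is at most a constant times
\[
\sum_k\Bigl(\frac{|\kappa|}\ell+\frac k{\ell^2}\Bigr)\alpha(\ell;k)\lesssim\frac\bs\ell+\frac{k_0}{\ell^2}.
\]
Internal deaths contribute $\E_p\kappa+O(\bs/\ell)$, by Lemma \ref{LP}. Hence
\begin{equation}\label{red}
\E\VL=k_0+\E_p\kappa+O(k_0\ell^{-3/2}).
\end{equation}

\emph{The mean of $p$.} For $k-1,k\in J$, \eqref{p} gives
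\begin{equation}\label{stein}
(n-k+1)\,p(k-1)=\widetilde M(k)\,p(k),\qquad \widetilde M(k)=\frac{A(k-1)}{A(k)}\exp\int_{k-1}^k\log M.
\end{equation}
Let $D$ be the value of $\frac12M'+M(\log A)'$ at $k_0$. By \eqref{der},
\[
\widetilde M(k)=M(k)-D+O\bigl(M_0\bg^4(1+|\kappa|)k_0^{-2}\bigr).
\]
Put $F(k)=M(k)-(n-k)$ and sum \eqref{stein} over $k$. If $n\in J$ there is no boundary term at $n$, and Lemma \ref{LT} bounds the other boundary terms. Thus
\begin{equation}\label{EF}
\E_pF=D+O\bigl(M_0\bg^4\bs k_0^{-2}\bigr)+O\bigl(n\bs^{-1}e^{-\delta\ell^{1/6}}\bigr).
\end{equation}
Now $F(k_0)=0$ and $F'(k_0)=M_0/\sigma^2\asymp\rho$. On $J$ we have $|F^{(i)}|\lesssim\rho k_0^{1-i}$ for $i=2,3$. This follows from \eqref{der}, applied to $F=(n-k)(e^{-R'}-1)$ if $\gamma\le1$, and to $F^{(i)}=M^{(i)}$ if $\gamma\ge1$. Expand $F$ in \eqref{EF} and use Lemma \ref{LN}:
\[
\E_p\kappa=\frac{\sigma^2}{M_0}\Bigl(D-\frac{\sigma^2}2M''(k_0)\Bigr)
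+O\Bigl(\frac{\bg^4\bs^3}{k_0^2}+\frac{\bs^2}{k_0\Lambda}+\frac{n}{\rho\bs}e^{-\delta\ell^{1/6}}\Bigr).
\]
By \eqref{scales} and $n/(\rho\bs)\lesssim k_0$, each error term is $O(k_0\ell^{-3/2})$. Since $\log M=\log(n-k)-R'$, the main term equals
\begin{equation}\label{bias}
\sigma^2\Bigl((\log A)'(k_0)+\frac1{2(n-k_0)}\Bigr)+\frac{\sigma^4}2R'''(k_0).
\end{equation}
At $k_0$ we have $n-k_0=k_0(1-y)/(2y)$ and
\begin{align*}
(\log A)'&=\frac{1+2y}{2k_0}-\frac{\lambda'}{1-\lambda}-\frac{\Delta'}{2\Delta}+x(1+x)(v'-y'),\\
R'''&=-\frac{1-\lambda}{1-y}(v''-y'')+2x'(v'-y')-\frac{v'^2-y'^2}{(1-y)^2}.
\end{align*}
With \eqref{ode} and \eqref{R0}, these make \eqref{bias} a rational function of $x$ and $y$. It is the function obtained from \eqref{b} on substituting $\gamma=2xy$ and $e^\gamma=(1+y)/(1-y)$. Together with \eqref{red}, this proves the theorem. \qed

\section{\bf Limit laws}

\subsection{\bf One excess: proof of Theorem \ref{LAW}}
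Let $\mathcal A$ be the event that no merger is bad and the unique $\ell$-component dies internally. Lemma \ref{LM} and \eqref{merge} give $\P(\mathcal A)=1-O(1/\ell)$. The number $\P(\VL=k,\ \mathcal A)$ is at most each of $\P(\VL=k)$ and $\alpha(\ell;k)$. With Lemma \ref{LP}, this yields
\[
\sum_k|\P(\VL=k)-p(k)|=O(1/\ell).
\]
The Gaussian estimate now follows from Lemma \ref{LN}; it is trivial if $\sigma<1$.

Let $\gamma\ge1$. By \eqref{der} and \eqref{p}, for $|\kappa|\le\sqrt n/\gamma$ and $k\le n$,
\[
p(k)\ \propto\ \frac{M_0^{\,n-k}}{(n-k)!}\Bigl(1+O\bigl(\gamma^2(1+\kappa^2)/n\bigr)\Bigr),\qquad M_0=ne^{-\gamma}.
\]
The second moment of $\kappa$ is $O(\bs^2)$, both under $p$ and when $n-k$ is Poisson with mean $M_0$. Use Chebyshev's inequality for the remaining values of $k$. The distance between these two laws is then $O(\gamma^2\bs^2/n)=O(\gamma^2e^{-\gamma}+n^{-1}\log^2n)$. \qed

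\subsection{\bf Several excesses: proof of Theorem \ref{JOINT}}
We vary the number of vertices in order to tilt the law. R\'ath \cite{Rath} used this idea for the component of a vertex in $\mathbb G(n,t)$ at a fixed time.

The \emph{history} of a component at its death is its graph, relabelled increasingly, together with the order in which its edges arrived. The expected number of internal deaths of $\ell_j$-components with a given history on $k$ vertices is $\alpha(\ell_j;k)/(m!\,c(k,m))$, where $m=k+\ell_j$.

With probability $1-o(1)$, the event $\mathcal A$ holds for every $\ell_i$. Then exactly one such history occurs. For each $i<j$ it contains the unique $\ell_i$-component, since skipping the excess $\ell_i$ requires a bad merger. So it determines $V_n^{(\ell_1)},\dots,V_n^{(\ell_j)}$. Consequently:

\smallskip\noindent$(*)$ \emph{Up to $o(1)$ in total variation, $(V_n^{(\ell_i)})_{i<j}$ is obtained from $V_n^{(\ell_j)}$ by a Markov kernel that depends on $\ell_1,\dots,\ell_j$ but not on the number of vertices.}
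\smallskip

Fix a real $\vartheta$ and let $n'=n+\lfloor\vartheta\sqrt{n/\omega_d}\rfloor$, keeping the $\ell_i$ unchanged. Here $\sqrt{n/\omega_d}\gtrsim\sigma_d\to\infty$ and $(1+\gamma_d)|n'-n|/n\to0$. Differentiating \eqref{par} at fixed $\ell_i$ gives
\[
\frac{\partial(n\rho_i)}{\partial n}=\frac{2(\sinh\gamma_i-\gamma_i)}{g(\gamma_i)}=\sigma_i\sqrt{\frac{\omega_i}n}.
\]
The logarithmic derivatives of $\sigma_i$ and $\omega_i$ are $O((1+\gamma_i)/n)$. So passing to $n'$ multiplies $\sigma_i$ by $1+o(1)$, and moves $n\rho_i$ by $(\vartheta\sqrt{s_i}+o(1))\sigma_i$.

By Theorem \ref{LAW} the vector in the statement is tight. Let $(W_1,\dots,W_d)$ be a subsequential limit, so that $W_i$ is centred Gaussian with variance $s_i$. Let $j\ge2$, and let $f$ be a bounded continuous function of the first $j-1$ coordinates. Evaluate $f$ in the process on $n'$ vertices, with the normalization belonging to $n$.

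Apply $(*)$ and Theorem \ref{LAW} to both $n$ and $n'$. Truncate the ratio of the two Gaussian densities, pass to the limit, and then remove the truncation. The expectation of $f$ in the $n'$-process is seen to converge to
\[
\E\bigl[f(W_1,\dots,W_{j-1})\,e^{\vartheta W_j-\vartheta^2s_j/2}\bigr].
\]
The same argument at level $j-1$ identifies this limit as
\[
\E\bigl[f(W_1,\dots,W_{j-1})\,e^{\vartheta W_{j-1}-\vartheta^2s_{j-1}/2}\bigr].
\]
Since $f$ is arbitrary, for every $\vartheta$ we obtain
\[
\E\bigl[e^{\vartheta(W_j-W_{j-1})}\bigm|W_1,\dots,W_{j-1}\bigr]=e^{\vartheta^2(s_j-s_{j-1})/2}.
\]
The increments are therefore independent centred Gaussians with variances $s_j-s_{j-1}$. \qed

\section{\bf Conclusion}
The estimate $(12\ell)^{1/3}n^{2/3}$ is the leading term, for small $\ell/n$, of the formula $n\rho+b(\gamma)$, which stays valid until the graph is complete. The same parameter $\gamma$ governs the Gaussian and Poisson fluctuations. Two refinements are not proved here. We expect that the remainder in Theorem \ref{MEAN} can be lowered to $O(n\rho\,\ell^{-2})$, and that Theorem \ref{JOINT} extends to convergence of paths.

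\end{document}
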